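\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Di}{\slashed{D}}
\newcommand{\var}{\vartheta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\title[Counting defect modes by averaging]{Counting the defect modes of dislocated periodic media by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a periodic Schr\"odinger operator on $\R$ with a Dirac point, perturbed by a domain wall of amplitude $\delta$ and width $\delta^{-1}$. Drouot, Fefferman and Weinstein proved that its eigenvalues in the resulting gap, away from the edges, correspond one-to-one to those of an effective Dirac operator.

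We give a short, self-contained proof of their theorem, and recover the expansion of the eigenpairs to all orders. The proof uses (a) variation of constants, which turns the Schr\"odinger equation exactly into a first-order system; (b) one step of averaging. It needs no Floquet--Bloch decomposition, resolvent expansion or complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

Two periodic media that forbid the same range of energies may trap a wave at their junction. A basic mechanism for this starts from a Dirac point, where two dispersion curves cross. A small perturbation opens a gap at the crossing. If the perturbation changes sign along the medium, bound states appear in the gap, as in the model of Jackiw and Rebbi \cite{JR}.

Fefferman, Lee-Thorp and Weinstein \cite{FLW1,FLW2} established this mechanism for a class of Schr\"odinger operators on the line. They constructed defect modes from the bound states of an effective Dirac operator. Drouot, Fefferman and Weinstein \cite{DFW} then showed that, away from the edges of the gap, there are no other defect modes. This exact count enters the proof of the bulk-edge correspondence in \cite{Dr2}. Here we derive it from a single inequality, whose proof is a pointwise computation.

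\subsection{The model}
Let $D_x=-i\partial_x$ and $\SSS u(x)=u(x+1/2)$. The background operator is $P_0=D_x^2+V$ and the dislocated operator is
\[
\PP_\delta=P_0+\delta\,\kappa(\delta x)\,W(x),\qquad 0<\delta\ll1.
\]
It is selfadjoint on $L^2(\R)$, with domain $H^2(\R)$. The domain wall $\kappa\in C^\infty(\R,\R)$ equals $\pm1$ for $\pm y\ge L$, for some $L>0$. The hypotheses are those of \cite{DFW}:
\begin{itemize}
\item[(H1)] $V,W\in C^\infty(\R,\R)$ satisfy $\SSS V=V$ and $\SSS W=-W$.
\item[(H2)] $(\pi,E_\star)$ is a Dirac point of $P_0$, with Dirac eigenbasis $(\phi_+,\phi_-)$. All we use of this is that $E_\star\in\R$ and
\[
(P_0-E_\star)\phi_\pm=0,\qquad \SSS\phi_\pm=\pm i\phi_\pm,\qquad \phi_-=\overline{\phi_+},\qquad \int_0^1|\phi_\pm|^2=1.
\]
\item[(H3)] The number $\var_\star=\int_0^1\overline{\phi_+}\,W\phi_-$ is not zero.
\end{itemize}
The effective Dirac operator is\footnote{The matrix $\sigma_\star$ is transposed in \cite{DFW}. The two versions of $\Di$ are conjugated by a constant diagonal unitary matrix, so their spectra agree.}
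\[
\Di=\nu_\star\sigma_3D_y+\kappa(y)\sigma_\star,\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\sigma_\star=\begin{bmatrix}0&\var_\star\\ \overline{\var_\star}&0\end{bmatrix},
\]
where $\nu_\star=2\int_0^1\overline{\phi_+}\,D_x\phi_+$ is real and nonzero (Lemma \ref{lem:basis}). It is selfadjoint on $L^2(\R,\C^2)$, with domain $H^1$. Its spectrum in $(-|\var_\star|,|\var_\star|)$ consists of finitely many simple eigenvalues
\begin{equation}\label{eq:specD}
\var_{-N}<\dots<\var_0=0<\dots<\var_N,\qquad \var_{-j}=-\var_j.
\end{equation}
Appendix \ref{app} contains a short proof of this known fact.

\subsection{Main results}
For $\epsi>0$ and $|j|\le N$, set
\[
\II_{\delta,j}=\big[E_\star+(\var_j-\epsi)\delta,\ E_\star+(\var_j+\epsi)\delta\big].
\]
The following is \cite[Theorem 1]{DFW}, with a quantitative form of part (A).

\begin{theorem}\label{thm:main}
Suppose {\rm(H1)--(H3)}, and fix $\var_\sharp\in(\var_N,|\var_\star|)$. There is $C>0$ such that, for every small enough $\epsi>0$, the following holds for all $\delta$ in some interval $(0,\delta_0)$.
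\begin{itemize}
\item[(A)] Every point of the spectrum of $\PP_\delta$ in $[E_\star-\var_\sharp\delta,E_\star+\var_\sharp\delta]$ lies in one of the intervals $\II_{\delta,j}$, within $C\delta^2$ of its center.
\item[(B)] The spectrum of $\PP_\delta$ in $\II_{\delta,j}$ is either empty or a single simple eigenvalue.
\end{itemize}
\end{theorem}

We also reprove \cite[Corollary 1]{DFW}. Let $X$ be the space of $v\in C^\infty(\R^2,\C)$ such that $v(x+1,y)=-v(x,y)$ and, for some $c>0$, all derivatives of $v$ (including $v$ itself) are $O(e^{-c|y|})$.\footnote{The arXiv version of \cite{DFW} prints this space with period $1$ in $x$ and with $c=1$. We have adjusted it because $v_0$ below is antiperiodic, and decays at the rate $(|\var_\star|^2-\var_j^2)^{1/2}/|\nu_\star|$.}

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, and for $\delta$ small, $\PP_\delta$ has exactly one eigenvalue $E_{\delta,j}$ in each $\II_{\delta,j}$. There are $a_m\in\R$ and $v_m\in X$, independent of $\delta$, and an eigenfunction $u_{\delta,j}$, such that for all $M\ge1$ and $k\ge0$,
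\begin{align*}
E_{\delta,j}&=E_\star+\var_j\delta+a_2\delta^2+\dots+a_M\delta^M+O(\delta^{M+1}),\\
u_{\delta,j}(x)&=v_0(x,\delta x)+\dots+\delta^Mv_M(x,\delta x)+O_{H^k}(\delta^{M+1/2}).
\end{align*}
Here $v_0(x,y)=\alpha_+(y)\phi_+(x)+\alpha_-(y)\phi_-(x)$, where $(\alpha_+,\alpha_-)^\top$ is a normalized eigenvector of $\Di$ for the eigenvalue $\var_j$.
\end{cor}

The corollary is deduced from the theorem in \S\ref{sec:quasi}. The proof of the theorem occupies \S\S\ref{sec:red}--\ref{sec:count} and does not depend on \S\ref{sec:quasi}.

\subsection{Overview and strategy}
The proof in \cite{DFW} expands the resolvents of the two bulk operators by Floquet--Bloch theory and glues them into a parametrix. It then homogenizes a Fredholm determinant, and modifies the parametrix to remove spurious zeros. Drouot \cite{Dr1} carried the resolvent approach over to honeycomb structures. Drouot and Weinstein \cite{DW} gave a more direct derivation there, by a Schur complement reduction; see \cite{AW} for a recent extension. These arguments separate the quasi-momenta near the Dirac point from the others and estimate each part.

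On the line this separation is unnecessary, because $\phi_+$ and $\phi_-$ span all solutions of $(P_0-E_\star)\phi=0$. We proceed in three steps.
\begin{itemize}
\item[(1)] Every $u\in H^2$ can be written exactly as $\alpha_+\phi_++\alpha_-\phi_-$, where the amplitudes are Wronskians of $u$ with $\phi_\mp$. They solve a first-order system whose average over a period is the Dirac equation.
\item[(2)] A change of unknown $\beta=(\Id+\delta B)\alpha$ removes the oscillating part of this system. The linear map $u\mapsto\beta$ is injective, and it sends approximate eigenfunctions of $\PP_\delta$ to approximate eigenfunctions of the Dirac operator.
\item[(3)] Part (A) follows at once, and part (B) follows by counting dimensions. Since we work with spectral subspaces, the essential spectrum needs no separate treatment.
\end{itemize}

The tools are classical. Variation of constants relative to a Floquet solution underlies the generalized Pr\"ufer variables of Kiselev, Remling and Simon \cite{KRS}. Step (2) is the first step of Krylov--Bogoliubov averaging \cite{BM}, in the linear form used by Harris and Lutz \cite{HL}. Related ideas serve in \cite{KT} to study eigenvalues near band edges. What we add is to apply these two substitutions to arbitrary elements of $H^2$, rather than to solutions, so that they compare the two operators directly. The recursion in \S\ref{sec:quasi} is that of \cite{FLW2}, and its use to derive the corollary follows \cite{DFW}.

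Differential equation methods have been applied to neighboring questions. Gontier \cite{Go} computes the spectral flow of dislocated operators. Lin and Zhang \cite{LZ} use transfer matrices to obtain interface modes at a sharp junction, and Schweizer \cite{Sc} obtains interface modes in waveguides from reduced spatial dynamics. We have not found the argument below in the literature.

\subsection{Further perspectives}
The key estimate also gives a resolvent expansion with relative error $O(\delta)$; see Remark \ref{rmk:res}. Our argument is specific to dimension one, and does not replace \cite{Dr1,DW} for honeycomb structures. Like \cite{DFW}, it says nothing about energies within $o(\delta)$ of the edges of the gap.

\medskip
\noindent\textbf{Notations.} We write $|\cdot|$ for norms of vectors and matrices, $\|\cdot\|$ for the $L^2(\R)$-norm, and $\langle\cdot,\cdot\rangle$ for its inner product, antilinear in the first slot. The spectrum of $T$ is $\Sigma(T)$. Constants $C$ may change from line to line and never depend on $\delta$.

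\section{Preliminaries}

\subsection{The Dirac eigenbasis}
Define
\[
\Phi=\begin{bmatrix}\phi_+\\ \phi_-\end{bmatrix},\qquad
\oPhi=\begin{bmatrix}\phi_-\\ \phi_+\end{bmatrix},\qquad
G=\oPhi\,\Phi^\top=\begin{bmatrix}|\phi_+|^2&\phi_-^2\\ \phi_+^2&|\phi_+|^2\end{bmatrix}.
\]
The vector $\Phi$ is smooth and antiperiodic, so it is bounded with all its derivatives. The matrix $G$ is $1$-periodic.

\begin{lem}\label{lem:basis}
The number $\nu_\star$ is real and nonzero. At every point,
\begin{equation}\label{eq:wronsk}
\Phi^\top\sigma_3\oPhi=0,\qquad (D_x\Phi)^\top\sigma_3\oPhi=-\Phi^\top\sigma_3D_x\oPhi=\nu_\star.
\end{equation}
Moreover,
\begin{equation}\label{eq:means}
\int_0^1G=\Id,\qquad \int_0^1WG=\sigma_\star,\qquad 2\int_0^1\oPhi\,(D_x\Phi)^\top=\nu_\star\sigma_3.
\end{equation}
\end{lem}

\begin{proof}
The solutions $\phi_\pm$ are independent, because they belong to different eigenvalues of $\SSS$. Their Wronskian
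\[
w=\phi_-D_x\phi_+-\phi_+D_x\phi_-=2\operatorname{Re}\big(\overline{\phi_+}D_x\phi_+\big)
\]
is therefore a nonzero real constant. Integration by parts over $[0,1]$ gives
\[
w=2\int_0^1\phi_-D_x\phi_+=-2\int_0^1\phi_+D_x\phi_-,
\]
so $w=\nu_\star$. This proves \eqref{eq:wronsk}. The functions $\phi_\pm^2$, $W|\phi_+|^2$ and $\phi_\pm D_x\phi_\pm$ change sign under $\SSS$, so they have mean zero. The remaining entries in \eqref{eq:means} are given by (H2), (H3) and the last display.
\end{proof}

\subsection{Selfadjoint operators}
If $T$ is selfadjoint, $u$ is in its domain and $z\in\C$, the spectral theorem gives
\begin{equation}\label{eq:spec}
\dist\big(z,\Sigma(T)\big)\,\|u\|\le\|(T-z)u\|.
\end{equation}
If $\lambda$ is an isolated eigenvalue and $u\perp\ker(T-\lambda)$, then \eqref{eq:spec} holds with $\Sigma(T)\setminus\{\lambda\}$ in place of $\Sigma(T)$.

\section{From quasimodes to defect modes}\label{sec:quasi}

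In this section we assume Theorem \ref{thm:main} and prove Corollary \ref{cor:main}. Fix $j$ and a normalized $\alpha_0\in\ker(\Di-\var_j)$.

\subsection{The multiscale recursion}
Let $Y$ be the space of smooth functions $\R\to\C^2$ whose derivatives of all orders are $O(e^{-c|y|})$ for some $c>0$. For $v\in X$ put
\[
v^\delta(x)=v(x,\delta x),\qquad pv(y)=\int_0^1\oPhi(x)v(x,y)\,dx\in Y.
\]
Then $\|v^\delta\|_{H^k}=O(\delta^{-1/2})$ and $(\PP_\delta-E_\star)v^\delta=\big((L_0+\delta L_1+\delta^2L_2)v\big)^\delta$, where
\[
L_0=P_0-E_\star,\qquad L_1=2D_xD_y+\kappa(y)W(x),\qquad L_2=D_y^2.
\]
We use three facts.
\begin{itemize}
\item[(a)] For $\alpha\in Y$, we have $L_0\Phi^\top\alpha=0$, $p\Phi^\top\alpha=\alpha$ and $pL_1\Phi^\top\alpha=\Di\alpha$. This follows from \eqref{eq:means}.
\item[(b)] If $h\in X$ and $ph=0$, there is $w\in X$ with $L_0w=h$ and $pw=0$. Indeed, $\gamma=i\nu_\star^{-1}\sigma_3\int_0^x\oPhi(t)h(t,y)\,dt$ is $1$-periodic in $x$, so $w=\Phi^\top\gamma\in X$. By \eqref{eq:wronsk}, $D_xw=(D_x\Phi)^\top\gamma$ and $D_x^2w=(E_\star-V)w+h$. It remains to subtract $\Phi^\top pw$.
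\item[(c)] We have $\alpha_0\in Y$. If $h\in Y$ is orthogonal to $\alpha_0$, there is $\alpha\in Y$ orthogonal to $\alpha_0$ with $(\Di-\var_j)\alpha=h$. This is part of Proposition \ref{prop:dirac}.
\end{itemize}

We seek $a_m\in\C$ and $v_m=w_m+\Phi^\top\alpha_m\in X$, with $pw_m=0$, such that
\begin{equation}\label{eq:rec}
L_0v_m+L_1v_{m-1}+L_2v_{m-2}=\sum_{l=1}^ma_lv_{m-l},\qquad m\ge0,
\end{equation}
where $v_{-1}=v_{-2}=0$. The $m$-th equation does not involve $\alpha_m$. Take $w_0=0$ and $a_1=\var_j$. The equation for $m=0$ holds, and (a), (b) provide $w_1$ solving the equation for $m=1$.

Suppose that $m\ge1$ and that $a_1,\dots,a_m$, $v_0,\dots,v_{m-1}$ and $w_m$ are known. The next equation has the form
\[
L_0w_{m+1}=h+a_{m+1}v_0-(L_1-\var_j)\Phi^\top\alpha_m,
\]
with $h\in X$ known. By (a) and (b), it can be solved if $(\Di-\var_j)\alpha_m=ph+a_{m+1}\alpha_0$. We set $a_{m+1}=-\langle\alpha_0,ph\rangle$, obtain $\alpha_m\perp\alpha_0$ from (c), and then $w_{m+1}$ from (b). This completes the construction.

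By \eqref{eq:rec}, for all $M\ge1$ and $k\ge0$,
\begin{equation}\label{eq:quasi}
(\PP_\delta-\lambda_M)q_M=O_{H^k}(\delta^{M+1/2}),\qquad
\lambda_M=E_\star+\sum_{m=1}^Ma_m\delta^m,\quad q_M=\sum_{m=0}^M\delta^mv_m^\delta.
\end{equation}

\subsection{Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}}
1. Let $F(x,y)$ be smooth and $1$-periodic in $x$, with all derivatives decaying exponentially in $y$. If its mean in $x$ vanishes, then $F=\partial_xF_1$ with $F_1$ of the same kind and of mean zero. Hence $\int F(x,\delta x)\,dx=-\delta\int(\partial_yF_1)(x,\delta x)\,dx$. By iteration this integral is $O(\delta^n)$ for every $n$, which we write $O(\delta^\infty)$. Applying this to $\overline{v_0}v_m$ minus its mean gives $\delta\langle v_0^\delta,v_m^\delta\rangle=\langle\alpha_0,\alpha_m\rangle+O(\delta^\infty)$. Therefore
\begin{equation}\label{eq:norm}
\delta\langle v_0^\delta,q_M\rangle=1+O(\delta^\infty),\qquad\text{and so}\qquad \|q_M\|\ge C^{-1}\delta^{-1/2}.
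\end{equation}

2. By \eqref{eq:spec}, \eqref{eq:quasi} and \eqref{eq:norm}, $\lambda_M$ is within $O(\delta^{M+1})$ of $\Sigma(\PP_\delta)\subset\R$. Thus all $a_m$ are real, and $\II_{\delta,j}$ meets the spectrum for small $\delta$. By Theorem \ref{thm:main}(B), it does so at exactly one simple eigenvalue $E_{\delta,j}$, and $E_{\delta,j}=\lambda_M+O(\delta^{M+1})$ for every $M$.

3. Let $\Pi$ be the orthogonal projector on its eigenspace. The rest of the spectrum is at distance at least $\epsi\delta/2$ from $\lambda_{M+1}$. So \eqref{eq:spec} and \eqref{eq:quasi} give $\|(\Id-\Pi)q_{M+1}\|=O(\delta^{M+1/2})$, and hence
\[
\Pi q_{M+1}=q_M+O_{L^2}(\delta^{M+1/2}),\qquad \delta\langle v_0^\delta,\Pi q_{M+1}\rangle=1+O(\delta^{M+1}).
\]
There is thus a unique eigenfunction $u_{\delta,j}$ with $\delta\langle v_0^\delta,u_{\delta,j}\rangle=1$, and it equals $(1+O(\delta^{M+1}))\Pi q_{M+1}$. It follows that $e=u_{\delta,j}-q_M$ is $O_{L^2}(\delta^{M+1/2})$.

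4. By \eqref{eq:quasi} and Step 2, $(\PP_\delta-E_{\delta,j})e=O_{H^k}(\delta^{M+1/2})$ for all $k$. Each derivative of the potential of $\PP_\delta$ is bounded uniformly in $\delta$, so
\[
\|e\|_{H^{k+2}}\le C_k\big(\|e\|_{H^k}+\|(\PP_\delta-E_{\delta,j})e\|_{H^k}\big).
\]
Induction on $k$ concludes the proof.\qed

\section{Reduction to a Dirac system}\label{sec:red}

We introduce the rescaled operators
\[
T_\delta=\frac{\PP_\delta-E_\star}{\delta},\qquad
\Di_\delta=\delta^{-1}\nu_\star\sigma_3D_x+\kappa(\delta x)\sigma_\star.
\]
The dilation $y=\delta x$ shows that $\Di_\delta$ is unitarily equivalent to $\Di$.

\begin{prop}\label{prop:key}
Fix $R>0$. There are $C,\delta_1>0$ such that, for $0<\delta<\delta_1$ and $z\in\C$ with $|z|\le R$, there is a linear map $J_{\delta,z}:H^2(\R)\to H^1(\R,\C^2)$ with the following property. If $u\in H^2$, $f=(T_\delta-z)u$ and $\beta=J_{\delta,z}u$, then
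\begin{align}
\|u-\Phi^\top\beta\|&\le C\delta\|\beta\|,\label{eq:key1}\\
\|(\Di_\delta-z)\beta-\oPhi f\|&\le C\delta\big(\|f\|+\|\beta\|\big).\label{eq:key2}
\end{align}
\end{prop}

\begin{proof}
1. \emph{Variation of constants.} Define
\[
\alpha=\nu_\star^{-1}\sigma_3\big(\oPhi\,D_xu-u\,D_x\oPhi\big)\in H^1(\R,\C^2).
\]
By \eqref{eq:wronsk}, $\Phi^\top\alpha=u$. Since $D_x^2\oPhi=(E_\star-V)\oPhi$,
\[
\nu_\star\sigma_3D_x\alpha=\oPhi\,D_x^2u-u\,D_x^2\oPhi=\oPhi\,(P_0-E_\star)u.
\]
Now $(P_0-E_\star)u=\delta f-\delta(\kappa(\delta x)W-z)u$ and $\oPhi u=G\alpha$. Therefore
\begin{equation}\label{eq:system}
\delta^{-1}\nu_\star\sigma_3D_x\alpha=\oPhi f-\big(\kappa(\delta x)W-z\big)G\alpha.
\end{equation}
This identity has two consequences. First, $\alpha$ varies slowly:
\begin{equation}\label{eq:slow}
|D_x\alpha|\le C\delta\big(|f|+|\alpha|\big).
\end{equation}
Second, $\alpha$ solves the Dirac equation up to an oscillating term:
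\begin{equation}\label{eq:osc}
\begin{gathered}
(\Di_\delta-z)\alpha=\oPhi f-F(x,\delta x)\alpha,\\
F(x,y)=\kappa(y)\big(W(x)G(x)-\sigma_\star\big)-z\big(G(x)-\Id\big).
\end{gathered}
\end{equation}

2. \emph{Averaging.} By \eqref{eq:means}, $F$ is $1$-periodic in $x$ with mean zero. Hence
\[
B(x,y)=i\nu_\star^{-1}\sigma_3\int_0^xF(t,y)\,dt
\]
is $1$-periodic in $x$ and satisfies $\nu_\star\sigma_3D_xB=F$. As $\kappa$ and $\kappa'$ are bounded, $B$ and its first derivatives are bounded on $\R^2$, uniformly for $|z|\le R$. We set
\[
J_{\delta,z}u=\beta=\alpha+\delta B(x,\delta x)\alpha.
\]
For $\delta$ small, $|\beta-\alpha|\le C\delta|\alpha|\le|\alpha|/2$. Thus $|\alpha|\le2|\beta|$, and \eqref{eq:key1} follows from $u=\Phi^\top\alpha$.

With all coefficients evaluated at $(x,\delta x)$, the product rule gives
\[
(\Di_\delta-z)(\delta B\alpha)=F\alpha+\nu_\star\sigma_3BD_x\alpha+\delta\big(\nu_\star\sigma_3D_yB+(\kappa\sigma_\star-z)B\big)\alpha.
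\]
Add this to \eqref{eq:osc}. The terms $F\alpha$ cancel, and \eqref{eq:slow} leaves
\[
\big|(\Di_\delta-z)\beta-\oPhi f\big|\le C\delta\big(|f|+|\alpha|\big)\le 2C\delta\big(|f|+|\beta|\big).
\]
Taking $L^2$-norms proves \eqref{eq:key2}.
\end{proof}

\section{Eigenvalues of $\PP_\delta$ and eigenvalues of $\Di$}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. We apply Proposition \ref{prop:key} with $R=|\var_\star|$. For $z\in[-R,R]$ and $\eta>0$, let $\mathcal H(z,\eta)\subset H^2$ be the spectral subspace of $T_\delta$ for the interval $(z-\eta,z+\eta)$. Take $0\ne u\in\mathcal H(z,\eta)$ and $\beta=J_{\delta,z}u$. Then $\|(T_\delta-z)u\|\le\eta\|u\|$, and $\|u\|\le C\|\beta\|$ by \eqref{eq:key1}. Together with \eqref{eq:key2}, this gives
\begin{equation}\label{eq:transfer}
\beta\ne0,\qquad\|(\Di_\delta-z)\beta\|\le C_1(\eta+\delta)\|\beta\|,
\end{equation}
where $C_1\ge1$ does not depend on $\delta,z,\eta$ or $u$.

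By \eqref{eq:specD}, there is $g>0$ such that each $\var_j$ is at distance at least $g$ from the rest of $\Sigma(\Di)$. Fix any $\epsi\in(0,g/(3C_1))$, and let
\[
0<\delta<\delta_0=\min\Big\{\delta_1,\ \frac{\epsi}{2C_1},\ \frac{|\var_\star|-\var_\sharp}{2C_1}\Big\}.
\]

2. \emph{Proof of {\rm(A)}.} Suppose that $E_\star+\delta z\in\Sigma(\PP_\delta)$ and $|z|\le\var_\sharp$. Then $z\in\Sigma(T_\delta)$, so $\mathcal H(z,\delta)\ne\{0\}$. By \eqref{eq:transfer} and \eqref{eq:spec}, $\dist(z,\Sigma(\Di))\le2C_1\delta$. Since $2C_1\delta<|\var_\star|-\var_\sharp$, the nearest point of $\Sigma(\Di)$ is one of the $\var_j$. Thus $|z-\var_j|\le2C_1\delta<\epsi$.

3. \emph{Proof of {\rm(B)}.} Suppose that $\dim\mathcal H(\var_j,2\epsi)\ge2$. The map $J_{\delta,\var_j}$ is linear and $\ker(\Di_\delta-\var_j)$ is one-dimensional. So there is $0\ne u\in\mathcal H(\var_j,2\epsi)$ such that $\beta=J_{\delta,\var_j}u$ is orthogonal to this kernel. By \eqref{eq:spec} and \eqref{eq:transfer},
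\[
g\|\beta\|\le\|(\Di_\delta-\var_j)\beta\|\le3C_1\epsi\|\beta\|,\qquad\beta\ne0.
\]
This contradicts the choice of $\epsi$. Hence $\dim\mathcal H(\var_j,2\epsi)\le1$: the spectrum of $T_\delta$ in $(\var_j-2\epsi,\var_j+2\epsi)$ is empty or a single simple eigenvalue. This proves (B).
\end{proof}

\begin{rmk}\label{rmk:res}
Let $z$ range over a compact subset of $\C\setminus\Sigma(\Di)$. For small $\delta$, \eqref{eq:key2} and \eqref{eq:spec} give $\|\beta\|\le C\|f\|$, hence $\|u\|\le C\|(T_\delta-z)u\|$. Since $T_\delta$ is selfadjoint, $T_\delta-z$ is invertible. Inserting the bound on $\beta$ in \eqref{eq:key1} and \eqref{eq:key2}, we obtain in operator norm
\[
(T_\delta-z)^{-1}=\Phi^\top(\Di_\delta-z)^{-1}\oPhi+O(\delta).
\]
The same proof applies to the bulk operators, for which $\kappa\equiv\pm1$. In this normalization, the error for them in \cite[Theorem 2]{DFW} is $O(\delta^{2/3})$.
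\end{rmk}

\appendix
\section{The bound states of $\Di$}\label{app}

The facts below are known \cite{FLW2,DFW}. We prove them to keep the paper self-contained. The space $Y$ was defined in \S\ref{sec:quasi}.

\begin{prop}\label{prop:dirac}
The spectrum of $\Di$ in $(-|\var_\star|,|\var_\star|)$ consists of finitely many simple eigenvalues, as in \eqref{eq:specD}, and $\Di$ has no other eigenvalue. The eigenvectors belong to $Y$. If $h\in Y$ is orthogonal to $\ker(\Di-\var_j)$, then $(\Di-\var_j)\alpha=h$ has a solution $\alpha\in Y$ orthogonal to this kernel.
\end{prop}

\begin{proof}
1. \emph{Finiteness.} We have $\sigma_3\sigma_\star=-\sigma_\star\sigma_3$ and $\sigma_\star^2=|\var_\star|^2\Id$. So for $\alpha\in H^1$,
\[
\|\Di\alpha\|^2=\nu_\star^2\|\alpha'\|^2+|\var_\star|^2\|\kappa\alpha\|^2+\nu_\star\langle\alpha,(D_y\kappa)\sigma_3\sigma_\star\alpha\rangle.
\]
Since $\kappa^2-1$ and $\kappa'$ are supported in $[-L,L]$, there is $K>0$ with
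\begin{equation}\label{eq:form}
\|\Di\alpha\|^2-|\var_\star|^2\|\alpha\|^2\ge\nu_\star^2\|\alpha'\|^2-K\int_{-L}^L|\alpha|^2.
\end{equation}
Cut $[-L,L]$ into $n$ intervals of length $\ell$, with $K\ell^2\le\nu_\star^2$. If $\alpha$ vanishes at their left endpoints, then $\int_{-L}^L|\alpha|^2\le\ell^2\|\alpha'\|^2$, and the right side of \eqref{eq:form} is nonnegative. The left side is negative for every nonzero $\alpha$ in the spectral subspace of $(-|\var_\star|,|\var_\star|)$. This subspace therefore has dimension at most $2n$.

2. \emph{Simplicity.} The equation $(\Di-z)\alpha=h$ reads
\begin{equation}\label{eq:ode}
\alpha'=A(y)\alpha+i\nu_\star^{-1}\sigma_3h,\qquad A(y)=i\nu_\star^{-1}\sigma_3\big(z-\kappa(y)\sigma_\star\big).
\end{equation}
As $A$ has trace zero, the determinant of two solutions with $h=0$ is constant. If both are in $L^2$, this constant is integrable, hence zero. The two solutions are then proportional.

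3. \emph{Symmetry and zero mode.} The matrix $\Gamma=i\sigma_3\sigma_\star/|\var_\star|$ is Hermitian, with eigenvalues $\pm1$, and it anticommutes with $\Di$. So $\Sigma(\Di)$ is symmetric about $0$. For $z=0$ we have $A=-\nu_\star^{-1}|\var_\star|\kappa\Gamma$. If $\Gamma e=\operatorname{sgn}(\nu_\star)e$ and $e\neq0$, then $\exp\big(-|\var_\star/\nu_\star|\int_0^y\kappa\big)e$ lies in $\ker\Di$.

4. \emph{Decay.} On each half-line $\pm y\ge L$, the matrix $A$ is constant and $A^2=\nu_\star^{-2}(|\var_\star|^2-z^2)\Id$. For real $z$ with $|z|\ge|\var_\star|$, its eigenvalues lie in $i\R$, so $z$ is not an eigenvalue of $\Di$. For $z=\var_j$, its eigenvalues are $\pm\mu$ with $\mu>0$. On $y\ge L$, \eqref{eq:ode} then decouples into $b_\pm'=\pm\mu b_\pm+h_\pm$, whose $L^2$ solutions are
\[
b_+(y)=-\int_y^\infty e^{\mu(y-t)}h_+(t)\,dt,\qquad
b_-(y)=e^{-\mu(y-L)}b_-(L)+\int_L^ye^{-\mu(y-t)}h_-(t)\,dt.
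\]
If $h\in Y$, these decay exponentially, and so do their derivatives by \eqref{eq:ode}. The same holds on $y\le-L$. Thus every $H^1$ solution with $h\in Y$, including $h=0$, belongs to $Y$. Finally, $\var_j$ is isolated in $\Sigma(\Di)$, so $\Di-\var_j$ is invertible on the orthogonal complement of its kernel.
\end{proof}

\end{document}
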